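\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{{\mathbb R}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Hfin}{{\cal H}_{\rm fin}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\Dom}{{\rm Dom}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Absence of Normal Stationary States for Reservoirs\\ at Different Temperatures: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a finite quantum system coupled to two bosonic reservoirs at temperatures $T_1\neq T_2$. We prove that it has no normal stationary state if the coupling constant satisfies $0<|g|<g_*(1+T_1+T_2)^{-1/2}$, with $g_*$ independent of the temperatures. This contains the theorem of Merkli, M\"uck and Sigal. It also removes their restrictions at low temperature and at small temperature difference, as well as their exceptional values of $g$.

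The proof uses no spectral deformation, Feshbach map or positive commutator. It rests on an exact detailed balance identity, which a normal stationary state would have to satisfy at both temperatures.
\end{abstract}

\section{Introduction}

Heat should keep flowing through a small system that joins two reservoirs at different temperatures. No state normal with respect to the initial one should therefore be stationary. This was proved by Jak\v si\'c and Pillet \cite{JP2} for fermionic reservoirs and by Derezi\'nski and Jak\v si\'c \cite{DJ} for bosonic ones (see \cite[Theorem 18.2]{DJP2} for a recent account). In both results the admissible range of the coupling constant $g$ shrinks to zero with $\delta\beta:=|T_1^{-1}-T_2^{-1}|$. Merkli, M\"uck and Sigal \cite{MMS} treated weakly coupled bosonic reservoirs in two regimes:
\begin{itemize}
\item[--] $|g|$ is small compared to a power of $\min(T_1,T_2)$ and avoids a finite set, and the two reservoirs have nearly the same temperature and coupling;
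\item[--] $|g|$ is small compared to a power of $\delta\beta^2/(1+\delta\beta^2)$.
\end{itemize}
They set the goal of a bound that is uniform both as $T_j\to0$ and as $\delta\beta\to0$. We prove such a bound.

The proofs just mentioned, like the construction of non-equilibrium stationary states in \cite{MMS2}, study the resolvent of a Liouville operator near zero, by complex deformation or by Mourre theory. They then compare it with the level shift operator of second order perturbation theory. The relevant eigenvalue of that operator vanishes as $\delta\beta\to0$, so that the error terms eventually dominate it.

We work instead with a hypothetical zero eigenvector $\Psi$ of the standard Liouville operator. The Heisenberg equation of the field gives two formulas for $a(f)\Psi$, one from the future and one from the past. Equating them shows that the transitions induced by reservoir $j$ obey detailed balance at temperature $T_j$, with no error term. If $T_1\ne T_2$, the transition vectors of the two reservoirs must then be orthogonal. At weak coupling, however, the two vectors belonging to the largest Bohr frequency nearly coincide. This forces the ground level to be nearly empty, and by detailed balance so are all other levels, which is absurd. The inequality $T_1\neq T_2$ enters only an exact identity, so the size of $\delta\beta$ plays no role.

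Several ingredients are classical. Proposition \ref{pull} is a positive temperature form of the pull-through formula \cite{Fr}. It expresses the fact that bound states are vacua for the asymptotic fields \cite{HK,DG}. Such formulas are used in \cite{AHH} to exclude ground states at zero temperature. The extraction of a KMS relation from a vanishing time integral goes back to \cite{HKT}. For related criteria for positive entropy production see \cite{JP3} and, in the weak coupling limit, \cite{AS}. We know of no earlier use of the orthogonality argument for the present problem.

Section \ref{model} describes the model, and Section \ref{results} states the assumptions and results. Section \ref{aw} recalls the Araki-Woods representation. Section \ref{zero} derives the properties of a zero eigenvector, and Section \ref{absence} shows that they are contradictory. The appendix justifies the Heisenberg equation.

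\section{Model and Framework}\label{model}

The small system has a Hamiltonian $H_p$ on a space $\cH_p$ of dimension $d+1$, where $1\le d<\infty$. Its eigenvalues are $E_0\le\dots\le E_d$, with orthonormal eigenvectors $\varphi_n$. We write $B_{mn}=\ip{\varphi_m}{B\varphi_n}$ and $P_{mn}=|\varphi_m\rangle\langle\varphi_n|$. Scalar products are antilinear in the first argument.

Each reservoir is a free Bose field over $L^2(\R^3)$ with dispersion relation $|k|$. The interaction is $gv$, where $g\in\R$ and
\[
v=\sum_{j=1,2}\int\big(G_j(k)\otimes a_j^*(k)+G_j(k)^*\otimes a_j(k)\big)\,d^3k .
\]
As in \cite{MMS}, the coupling functions $G_j:\R^3\to{\cal B}(\cH_p)$ satisfy the standing assumption
\begin{equation}\label{standing}
\int(1+|k|^{-1})\|G_j(k)\|^2\,d^3k<\infty .
\end{equation}

Let $\cal A$ be the tensor product of ${\cal B}(\cH_p)$ with the Weyl algebras of the two fields. The reference state is the product of a Gibbs state of $H_p$ and the thermal states of the fields at temperatures $T_j=1/\beta_j\in(0,\infty)$. Let $(\cH,\pi)$ be its GNS representation, $\fM=\pi({\cal A})''$, $J$ the modular conjugation and $L_0$ the free Liouville operator. With $V=\pi(v)$, the standard Liouville operator $L$ is the self-adjoint closure of $L_0+g(V-JVJ)$. The dynamics on $\fM$ is $\sigma^t(B)=e^{itL}Be^{-itL}$.

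We use the following general facts about standard forms and their perturbations \cite{BR,DJP,DJ}:
\begin{itemize}
\item[(S1)] $J$ is an antiunitary involution, and $J\fM J=\fM'$.
\item[(S2)] $\sigma^t(\fM)=\fM$ and $JL=-LJ$. In particular, $J$ commutes with $e^{itL}$.
\item[(S3)] Every normal $\sigma^t$-invariant state on $\fM$ is represented by a vector in $\ker L$.
\end{itemize}

\section{Assumptions and Results}\label{results}

For $u\in\R$ and $\hat k\in S^2$ put
\[
h_j(u,\hat k)=|u|^{1/2}\begin{cases}G_j(u\hat k),&u\ge0,\\ -G_j(-u\hat k)^*,&u<0.\end{cases}
\]
We make three assumptions. The last two are those of \cite{MMS}.
\begin{itemize}
\item[(R)] {\it Regularity.} The distributional derivatives $\partial_uh_j$ are functions, and
\[
\kappa^2:=\sum_{j}\int_{\R\times S^2}\Big[(|u|^{-1}+|u|)\|h_j\|^2+(1+|u|)\|\partial_uh_j\|^2\Big]du\,d\hat k<\infty .
\]
\item[(B)] {\it Fermi golden rule.} For $j=1,2$,
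\[
\gamma_{0j}:=\min_{m<n}\int\delta(|k|-E_n+E_m)\,|G_j(k)_{mn}|^2\,d^3k>0 .
\]
\item[(C)] {\it Simple spectrum.} $\ell:=\min_n(E_{n+1}-E_n)>0$.
\end{itemize}
Throughout, $\Theta:=(1+T_1+T_2)^{1/2}$.

\begin{theorem}\label{main}
Assume (R), (B) and (C). There is a constant $g_*>0$, depending only on $H_p$, $\kappa$, $\gamma_{01}$ and $\gamma_{02}$, with the following property. If $T_1\ne T_2$ and $0<|g|<g_*/\Theta$, then $\ker L=\{0\}$, and there is no normal $\sigma^t$-invariant state on $\fM$.
\end{theorem}

In place of (R), \cite{MMS} assumes the following condition. For $\theta=(\delta,\tau)$ let $z_\theta(u)=e^{\delta\,{\rm sgn}(u)}u+\tau$.
\begin{itemize}
\item[(A)] {\it Analyticity.} For each $(u,\hat k)$, the map $\theta\mapsto h_j(z_\theta(u),\hat k)$ continues analytically to $\{|{\rm Im}\,\delta|<\delta_0,\ |\tau|<\tau_0\}$, where $\delta_0,\tau_0>0$ and $\tau_0/\cos\delta_0\le2\pi\min_jT_j$. Moreover, for some $\mu>1/2$,
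\[
\|G_j\|_{\mu,\theta}:=\sum_{\nu=1/2,\,\mu}\Big[\int\frac{1+|z_\theta(u)|}{|z_\theta(u)|^{2\nu}}\,\|h_j(z_\theta(u),\hat k)\|^2\,du\,d\hat k\Big]^{1/2}<\infty .
\]
\end{itemize}
The result of \cite{MMS} is expressed through $\alpha=\frac{\mu-1/2}{\mu+1/2}\in(0,1)$ and
\[
g_0=\frac{C_0\,\ell^{1/2}\sin\delta_0}{(1+T_1^{1/2}+T_2^{1/2})\,K},\qquad K=\max_j\sup_{|\delta|\le\delta_0,\,|\tau|\le\tau_0}\|G_j\|_{1/2,\theta},
\]
where $C_0$ depends only on $\delta_0$.

\begin{corollary}\label{cor}
Assume (A), (B) and (C). There is a $c>0$, independent of the temperatures, such that $\fM$ has no normal $\sigma^t$-invariant state if $T_1\neq T_2$ and $0<|g|<c\,g_0^{1/\alpha}$.
\end{corollary}

{\it Remarks.} 1) Theorem 3.1 of \cite{MMS} asserts that there are constants $c,c',c''$ for which the same conclusion holds in each of two cases:
\begin{itemize}
\item[1.] $0<|g|<c\min\big(g_0^{1/\alpha},(\min_jT_j)^{\frac1{2+\alpha}}\big)$, $0<\delta\beta<c'$, $\|G_1-G_2\|<c'$, and $g$ lies outside a finite set;
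\item[2.] $0<|g|<c''\min\big(g_0^{1/\alpha},\big[\min_j\gamma_{0j}\frac{\delta\beta^2}{1+\delta\beta^2}\big]^{1/\alpha}\big)$.
\end{itemize}
Corollary \ref{cor} covers both, with $c''=c$, arbitrary $c'$ and an empty exceptional set. Our $c$ depends on $H_p$, the $G_j$, $\delta_0$ and $\mu$. The constants produced by the proof in \cite{MMS} also depend on the model, for instance through $\gamma_{01}$.

2) If $G_j(k)=|k|^pe^{-|k|^2}B_j$ with fixed matrices $B_j$, then (R) holds for every real $p>0$. In \cite{MMS}, $p$ is restricted to $\frac12,\frac32,\dots$.

3) Our argument concerns only $\ker L$. It does not give the information on resonances obtained in \cite{MMS,MMS2}.

\medskip
From now on we assume (R), (B) and (C). The letter $C$ and the symbol $O(\cdot)$ stand for bounds depending only on $H_p$, $\kappa$ and the $\gamma_{0j}$.

\section{The Araki-Woods Representation and the Field Equation}\label{aw}

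We use the representation of \cite{AW} in the glued form of \cite{JP1}. Let $\X=\R\times S^2\times\{1,2\}$, with points $x=(u,\hat k,j)$. Let $\cal F$ be the bosonic Fock space over $L^2(\X)$ and $N$ its number operator. Then
\[
\cH=\cH_p\otimes\cH_p\otimes{\cal F},\qquad L_0=H_p\otimes1-1\otimes H_p+{\rm d}\Gamma(u).
\]
Operators on $\cH_p$ act on the first factor and belong to $\fM$. The conjugation $J$ maps $\varphi_m\otimes\varphi_n$ to $\varphi_n\otimes\varphi_m$, and acts on $\cal F$ as the second quantization of $f\mapsto-\overline{f(-u,\hat k,j)}$.

For a matrix-valued function $F$ on $\X$, write $\phi(F)=\int\big(F(x)a^*(x)+F(x)^*a(x)\big)dx$. Then $V=\phi(F)$, with
\[
F(x)=w_{\beta_j}(u)\,h_j(u,\hat k),\qquad w_\beta(u)=\Big(\frac u{1-e^{-\beta u}}\Big)^{1/2}.
\]
Since $F(-u,\hat k,j)=-e^{-\beta_ju/2}F(u,\hat k,j)^*$, we have $V-JVJ=\phi(D)$, where
\begin{equation}\label{D}
D(x)=F(x)+JF(-u,\hat k,j)J=\sum_{m,n}F_{mn}(x)\big(P_{mn}-e^{-\beta_ju/2}JP_{nm}J\big).
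\end{equation}

Let $H^1$ denote the space of square integrable functions, on $\X$ or on $\R$, whose $u$-derivative is square integrable. The function $w_1$ is smooth, with $w_1(u)^2\le1+|u|$ and $|w_1'(u)|\le C|u|^{-1/2}$. By scaling, $w_\beta(u)^2\le\beta^{-1}+|u|$ and $|w'_\beta(u)|\le C|u|^{-1/2}$. Hence (R) gives
\begin{equation}\label{FH1}
\|F\|_{H^1}+\|D\|_{H^1}\le C\Theta .
\end{equation}
For $f\in H^1(\X)$ define $f_t=e^{-itu}f$ and
\[
D_f(u)=\sum_j\int_{S^2}\overline{f(x)}D(x)\,d\hat k,\qquad \widehat D_f(t)=\int_\R e^{itu}D_f(u)\,du .
\]
The product rule and the one-dimensional Sobolev inequality give $\|D_f\|_{H^1}\le C\|f\|_{H^1}\|D\|_{H^1}$. The Fourier transform maps $H^1(\R)$ boundedly into $L^1(\R)$, so
\begin{equation}\label{L1}
\int_\R\|\widehat D_f(t)\|\,dt\le C\Theta\|f\|_{H^1}.
\end{equation}

Let $\Hfin$ be the set of vectors with finitely many bosons, and let $\cC=\Hfin\cap\Dom(L_0)$. The next lemma is the integrated form of the relation $[\phi(D),a^*(f_t)]=\widehat D_f(t)^*$. Its routine proof is given in the appendix.

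\begin{lemma}\label{heis}
$\cC$ is a core for $L$. If $f\in H^1(\X)$ and $\xi\in\Hfin$, then $e^{-itL}\xi\in\Dom(N)$ and
\begin{equation}\label{H}
a^*(f_t)e^{-itL}\xi=e^{-itL}\Big(a^*(f)\xi+ig\int_0^te^{isL}\widehat D_f(s)^*e^{-isL}\xi\,ds\Big).
\end{equation}
\end{lemma}

\section{Zero Eigenvectors of $L$}\label{zero}

Suppose that $\ker L\ne\{0\}$. By (S2) this kernel is invariant under $J$, so we can fix a vector $\Psi$ with
\[
L\Psi=0,\qquad J\Psi=\Psi,\qquad\|\Psi\|=1 .
\]

\begin{proposition}\label{pull}
If $f\in H^1(\X)$, then $\Psi\in\Dom(a(f))$ and, for both signs,
\begin{equation}\label{pt}
a(f)\Psi=ig\int_0^{\pm\infty}e^{isL}\widehat D_f(s)\Psi\,ds .
\end{equation}
\end{proposition}

{\it Proof.} Let $\xi\in\Hfin$. By (\ref{H}) and (\ref{L1}), the vectors $\xi_t=a^*(f_t)e^{-itL}\xi$ are bounded uniformly in $t$. By the Riemann-Lebesgue lemma, $f_t\to0$ weakly as $t\to\pm\infty$, and hence $\|a(f_t)\zeta\|\to0$ for every $\zeta\in\Hfin$. Thus $\ip{\zeta}{\xi_t}\to0$ on a dense set of $\zeta$, and so $\xi_t\to0$ weakly. Pairing (\ref{H}) with $\Psi$ and letting $t\to\pm\infty$ gives
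\[
0=\ip{a^*(f)\xi}{\Psi}-ig\int_0^{\pm\infty}\ip{\xi}{e^{isL}\widehat D_f(s)\Psi}ds .
\]
This is the claim, because $a(f)$ is the adjoint of the restriction of $a^*(f)$ to $\Hfin$.\eop

To a bounded Borel function $A:\R\to{\cal B}(\cH_p)$ we attach two vectors,
\[
\Phi(A)=\sum_{m,n}A_{mn}(-L)\,P_{mn}\Psi,\qquad \Phi'(A)=\sum_{m,n}A_{mn}(-L)\,JP_{nm}\Psi .
\]
Their norms are at most $C\sup_u\|A(u)\|$. Multiplying $A$ by a bounded scalar function $b$ amounts to applying $b(-L)$ to these vectors.

\begin{proposition}\label{three}
{\rm (i) (Symmetry.)} $\ip{\Phi(A)}{\Phi'(B)}=\ip{\Phi'(A)}{\Phi(B)}$ for all $A$ and $B$.

{\rm (ii) (Detailed balance.)} Let $g\neq0$, $j\in\{1,2\}$, $\eta\in L^2(S^2)$, and let $\chi\in C_c^\infty(0,\infty)$ be real. If
\begin{equation}\label{A}
A(u)=\chi(u)\int_{S^2}\overline{\eta(\hat k)}\,G_j(u\hat k)\,d\hat k,
\end{equation}
then $\Phi(A)=\Phi'(e^{-\beta_ju/2}A)$.

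{\rm (iii) (Weak coupling.)} If $\epsilon:=(|g|\Theta)^{1/2}\le1$ and $A\in H^1(\R)$, then
\begin{align*}
\Phi(A)&=\sum_{m,n}A_{mn}(E_n-E_m)\,P_{mn}\Psi+O(\epsilon\|A\|_{H^1}),\\
\Phi'(A)&=\sum_{m,n}A_{mn}(E_n-E_m)\,JP_{nm}\Psi+O(\epsilon\|A\|_{H^1}).
\end{align*}
\end{proposition}

{\it Proof.} (i) Let $P,Q\in{\cal B}(\cH_p)$ and $Q_t=\sigma^t(Q)\in\fM$. Since $JQ_t^*J$ commutes with $P^*$,
\[
\ip{P\Psi}{e^{itL}JQ^*\Psi}=\ip{P\Psi}{JQ_t^*J\Psi}=\ip{JQ_t\Psi}{P^*\Psi}=\ip{JP^*\Psi}{e^{itL}Q\Psi}.
\]
A complex measure is determined by its Fourier transform. So the two outer expressions remain equal when $e^{itL}$ is replaced by any bounded Borel function of $L$. Taking matrix units for $P$ and $Q$ and summing gives (i).

(ii) Let $f$ equal $\chi(u)\eta(\hat k)\,u^{-1/2}w_{\beta_j}(u)^{-1}$ in reservoir $j$ and zero in the other one. Then $f\in H^1(\X)$, and by (\ref{D})
\[
D_f(u)=\sum_{m,n}A_{mn}(u)\big(P_{mn}-e^{-\beta_ju/2}JP_{nm}J\big).
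\]
Subtract the two formulas (\ref{pt}) and divide by $ig$. Fourier inversion gives
\[
0=\int_\R e^{isL}\widehat D_f(s)\Psi\,ds=2\pi\big(\Phi(A)-\Phi'(e^{-\beta_ju/2}A)\big).
\]

(iii) By (\ref{pt}), (\ref{L1}) and (\ref{FH1}), we have $\|a(F_{mn})\Psi\|\le C|g|\Theta^2\le C\Theta$. The operators $a(f)$ and $a^*(f)$ have the same domain, and $\|a^*(f)\Psi\|^2=\|a(f)\Psi\|^2+\|f\|^2$. Hence also $\|a^*(F_{mn})\Psi\|\le C\Theta$.

Let $\xi\in\cC$. Since $P_{nm}$ preserves $\cC$ and commutes with $JVJ$, and since $L\Psi=0$,
\[
\ip{(L-E_m+E_n)\xi}{P_{mn}\Psi}=g\ip{[P_{nm},V]\xi}{\Psi}.
\]
The commutator is a finite sum of creation and annihilation operators of the entries of $F$, multiplied by matrix units. So the right side is at most $C|g|\Theta\|\xi\|$ in modulus. As $\cC$ is a core, the vector $\zeta=P_{mn}\Psi$ lies in $\Dom(L)$ and satisfies
\begin{equation}\label{approx}
\|(L-E_m+E_n)\zeta\|\le C\epsilon^2 .
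\end{equation}
Exchanging $m$ and $n$ and using $JL=-LJ$, we see that (\ref{approx}) also holds for $\zeta=JP_{nm}\Psi$. Finally, $|A_{mn}(u)-A_{mn}(u')|\le\|A\|_{H^1}|u-u'|^{1/2}$. For either choice of $\zeta$, the spectral theorem therefore yields
\[
\|(A_{mn}(-L)-A_{mn}(E_n-E_m))\zeta\|^2\le\|A\|_{H^1}^2\ip{\zeta}{|L-E_m+E_n|\,\zeta}\le C\epsilon^2\|A\|^2_{H^1}.
\]
This proves (iii).\eop

\section{Absence of Normal Stationary States}\label{absence}

{\it Proof of Theorem \ref{main}.} Assume that $\beta_1\neq\beta_2$, that $0<\epsilon=(|g|\Theta)^{1/2}\le1$, and that $\ker L\neq\{0\}$. Take $\Psi$ as in Section \ref{zero}. The populations $p_n=\ip{\Psi}{P_{nn}\Psi}$ sum to one, and $\|P_{mn}\Psi\|^2=p_n$.

For $1\le n\le d$ let $u_n=E_n-E_0$. Fix a real smooth function $\chi_n$, supported in $\{|u-u_n|\le\ell/2\}$, with $\chi_n(u_n)=1$. By (B), the function $\eta_0(\hat k)=G_j(u_n\hat k)_{0n}$ satisfies $u_n^2\|\eta_0\|^2\ge\gamma_{0j}$. Let $A^{j,n}$ be the function (\ref{A}) with $\chi=\chi_n$ and $\eta=\eta_0/\|\eta_0\|^2$. Then, using (R),
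\[
A^{j,n}(u_n)_{0n}=1,\qquad\|A^{j,n}\|_{H^1}\le C .
\]
Below, (i)--(iii) refer to Proposition \ref{three}.

\medskip
{\it Step 1: the ground level is nearly empty.} Write $A_j=A^{j,d}$. Let $b(u)=(e^{-\beta_1u/2}-e^{-\beta_2u/2})^{-1}$ on the support of $\chi_d$, and $b=0$ elsewhere. This function is bounded because $\beta_1\ne\beta_2$. By (i) and then (ii),
\begin{align*}
0&=\ip{\Phi(A_1)}{\Phi'(bA_2)}-\ip{\Phi'(A_1)}{\Phi(bA_2)}\\
&=\ip{\Phi'(A_1)}{\Phi'\big((e^{-\beta_1u/2}-e^{-\beta_2u/2})\,bA_2\big)}=\ip{\Phi'(A_1)}{\Phi'(A_2)} .
\end{align*}
By (C), the difference $E_n-E_m$ lies in the support of $\chi_d$ only for $(m,n)=(0,d)$. Hence (iii) gives $\Phi'(A_j)=JP_{d0}\Psi+O(\epsilon)$ for both values of $j$. Together with the orthogonality just proved, this yields
\[
\sqrt{p_0}\le\|\Phi'(A_1)\|+C\epsilon\le\|\Phi'(A_1)-\Phi'(A_2)\|+C\epsilon\le C\epsilon .
\]

{\it Step 2: so are the other levels.} Let $1\le n\le d$ and $A=A^{1,n}$. Among the numbers $E_m-E_0$, only $u_n$ lies in the support of $\chi_n$. So (iii) gives $P_{00}\Phi(A)=P_{0n}\Psi+O(\epsilon)$, and hence
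\[
p_n=\ip{P_{0n}\Psi}{\Phi(A)}+O(\epsilon).
\]
Apply (ii), and then (i) with the constant function $P_{0n}$:
\[
\ip{P_{0n}\Psi}{\Phi(A)}=\ip{\Phi(P_{0n})}{\Phi'(e^{-\beta_1u/2}A)}=\ip{JP_{n0}\Psi}{\Phi(e^{-\beta_1u/2}A)} .
\]
On the support of $A$ we have $e^{-\beta_1u/2}\le1$. The last expression is therefore at most $C\sqrt{p_0}$ in modulus, and Step 1 gives $p_n\le C\epsilon$.

\medskip
Summing over $n$, we find $1\le C\epsilon$. This is impossible if $|g|\Theta<g_*:=\min(1,C^{-2})$. In that range $\ker L=\{0\}$, and (S3) excludes normal invariant states.\eop

{\it Proof of Corollary \ref{cor}.} If $K=\infty$, then $g_0=0$ and there is nothing to prove. So let $K<\infty$. We first check (R). The weight in $\|G_j\|_{1/2,\theta}$ is $1+|z_\theta(u)|^{-1}$. Therefore
\[
\||u|^{-1/2}h_j\|_{L^2}\le K,\qquad \|h_j(z_\theta(\cdot),\cdot)\|_{L^2}\le K\quad\mbox{for $|\delta|<\delta_0$, $|\tau|<\tau_0$.}
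\]
At $\theta=0$, the derivatives of $h_j(z_\theta(u),\hat k)$ in $\tau$ and $\delta$ are $\partial_uh_j$ and $|u|\partial_uh_j$. Cauchy's formula and Minkowski's inequality bound their $L^2$ norms by $2K/\tau_0$ and $2K/\delta_0$. Finally, $\int|u|\,\|h_j\|^2du\,d\hat k=2\int\|G_j\|^2d^3k$ is finite by (\ref{standing}). Thus (R) holds, and $\kappa$ by its definition does not involve the temperatures.

Next, $g_0\le C_1/\Theta$, where $C_1=C_0\ell^{1/2}\sin\delta_0/\max_j\|G_j\|_{1/2,0}$ is independent of the temperatures. Since $\Theta\geq1$ and $1/\alpha>1$, it follows that $g_0^{1/\alpha}\le C_1^{1/\alpha}/\Theta$. Theorem \ref{main} now applies with $c=g_*C_1^{-1/\alpha}$.\eop

\appendix
\section{Proof of Lemma \ref{heis}}

Put $I=\phi(D)$ and $I(t)=e^{itL_0}Ie^{-itL_0}$. These operators change the boson number by one and satisfy $\|I(t)\xi\|\le2\|D\|_{L^2}\|(N+1)^{1/2}\xi\|$.

Let $\tilde L$ be any self-adjoint extension of the restriction of $L_0+gI$ to $\cC$; the operator $L$ is one. For $\xi\in\cC$, differentiating $e^{-i(t-s)\tilde L}e^{-isL_0}\xi$ in $s$ gives
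\[
e^{-it\tilde L}\xi=e^{-itL_0}\xi-ig\int_0^te^{-i(t-s)\tilde L}Ie^{-isL_0}\xi\,ds .
\]
This extends by continuity to $\xi\in\Hfin$. Since $I$ preserves $\Hfin$, we may iterate and obtain the Dyson series
\[
U(t)\xi:=e^{itL_0}e^{-it\tilde L}\xi=\sum_{n\ge0}(-ig)^n\int_0^tds_1\cdots\int_0^{s_{n-1}}ds_n\,I(s_1)\cdots I(s_n)\xi .
\]
Indeed, if $\xi$ has at most $n_0$ bosons, then the $n$-th term and the $n$-th remainder both have norm at most $(2|gt|\,\|D\|_{L^2})^n\sqrt{(n_0+n)!}\,\|\xi\|/n!$. The series does not depend on $\tilde L$. Hence the self-adjoint extension is unique, and $\cC$ is a core for $L$.

The $n$-th term has at most $n_0+n$ bosons. So the series converges, and can be differentiated termwise, in the graph norm of every power of $N$, with $\partial_tU(t)\xi=-igI(t)U(t)\xi$. For $\xi,\zeta\in\Hfin$ it follows that
\begin{align*}
\frac d{dt}\ip{U(t)\zeta}{a^*(f)U(t)\xi}&=ig\ip{U(t)\zeta}{[I(t),a^*(f)]U(t)\xi}\\
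&=ig\ip{\zeta}{e^{itL}\widehat D_f(t)^*e^{-itL}\xi}.
\end{align*}
Here we used $e^{-itL_0}a^*(f)e^{itL_0}=a^*(f_t)$ and $[I,a^*(f_t)]=\widehat D_f(t)^*$. Since $U(t)^*a^*(f)U(t)=e^{itL}a^*(f_t)e^{-itL}$, integration from $0$ to $t$ gives (\ref{H}).\eop

\end{document}
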